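# Infinitely Many Re-Entrant Transitions and a Mirror-Protected Critical Phase in a Generalized Su-Schrieffer-Heeger Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Zhang and Li recently studied a Su-Schrieffer-Heeger chain with unbounded quasiperiodic hopping of strength $t$ and unbounded potential of strength $\lambda$. They solved it at $\lambda=0$ and $\lambda=t$ and found numerically a few re-entrant transitions as $\lambda$ varies. We treat the model analytically away from these two lines. For every $\lambda\ne t$, the spectrum with zero Lyapunov exponent is purely singular continuous. For Diophantine frequencies, including the golden mean, a small detuning from $\lambda=t$ makes all but a vanishing fraction of the extended states critical, while localized states enter the former gaps. The number of mobility edges therefore diverges as $\lambda\to t$. At a topologically generic fixed filling in the extended range, the system alternates between localized and critical states infinitely many times. The proof uses mirror symmetry in place of a closed formula for the Lyapunov exponent.

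## I. Introduction

Random disorder localizes all states of a one-dimensional chain, whereas a quasiperiodic modulation permits a transition, as in the Aubry-André (AA) model [1,2]. At that transition the states are critical: the Lyapunov exponent vanishes and the spectrum is singular continuous (SC).

Critical states can also fill a whole phase. The known routes use unbounded potentials or zeros of the hopping, both of which remove the absolutely continuous (AC) spectrum [3–5]. Such phases have been established rigorously for the extended Harper model [6] and for mosaic chains [7,8]. In all these cases the Lyapunov exponent has a closed form.

Quasiperiodic chains can also leave a phase and return to it as one parameter grows [9,10]. Chen, Zhang and Li [11] found such re-entrance of the critical phase in a generalized Su-Schrieffer-Heeger (SSH) model. They derived the mobility edge $|E^2-J^2|=2Jt$ for $\lambda=0$ and $\lambda=t$. For other $\lambda$ their evidence is numerical and shows three critical stretches.

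The strongest rigorous result on such returns that we know is due to Wang, Chang, Ruan and Long [8]. In an exactly solvable decorated chain, they certify three critical-localized cycles for a fixed interval of fillings. Earlier, Avila [12] constructed bounded potentials with any prescribed finite number of alternations in energy between the subcritical and supercritical regimes.

Two questions remain. Does the critical phase of Ref. [11] survive in the infinite chain away from the solvable lines? And how many times does it return? We prove that it survives near $\lambda=t$ (Theorem 2) and that it returns infinitely often (Theorem 3).

Section II defines the model. Section III characterizes its critical states for all $\lambda\neq t$. Section IV constructs localized windows, and Section V establishes the critical phase. Section VI proves infinite re-entrance, and Section VII concludes. The appendices contain the technical proofs.

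## II. Model and key quantities

Write $\psi_j=(\psi_{a,j},\psi_{b,j})^T$, $\omega=2\pi\alpha$ and $\theta_j=\theta+j\omega$. The Hamiltonian of Ref. [11] is

$$
(H\psi)_j=(H_J\psi)_j+\frac{M\psi_j}{\cos\theta_j},\qquad 
M=\begin{pmatrix}\lambda&t\\ t&\lambda\end{pmatrix},\qquad 
(H_J\psi)_j=J\begin{pmatrix}\psi_{b,j-1}\\ \psi_{a,j+1}\end{pmatrix}. \tag{1}
$$

It is self-adjoint on its maximal domain whenever no $\cos\theta_j$ vanishes. Sign changes allow us to take $J,t>0$ and $\lambda\ge0$. We call $\lambda=t$ the *balanced line*.

The frequency $\alpha$ is irrational. From Section IV on it is Diophantine, meaning that $\operatorname{dist}(k\alpha,\mathbb Z)\ge c|k|^{-\tau}$ for $k\neq0$. Brackets $\langle\cdot\rangle$ denote the phase average, and $c,C$ denote positive constants.

**Lyapunov exponent.** For a solution of $H\psi=E\psi$, the vector $X_j=(\psi_{a,j},\psi_{b,j-1})^T$ obeys $X_{j+1}=T(\theta_j)X_j$, where

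$$
T(z)=\frac1{Jt}\begin{pmatrix}\dfrac{(E\cos z-\lambda)^2-t^2}{\cos z}&-J(E\cos z-\lambda)\\[2mm] J(E\cos z-\lambda)&-J^2\cos z\end{pmatrix},\qquad \det T=1. \tag{2}
$$

This matrix has poles exactly when $\lambda\ne t$. The equation $(H-E)\psi=f$ becomes

$$
X_{j+1}=T(\theta_j)X_j+\xi_j,\qquad |\xi_j|\le C|f_j|, \tag{3}
$$

because $f_j$ enters only through the bounded factors $\cos\theta_j/t$, $(E\cos\theta_j-\lambda)/(Jt)$ and $1/J$.

With $T_n(z)=T(z+(n-1)\omega)\cdots T(z)$, define

$$
\gamma_y(E)=\lim_{n\to\infty}\frac1n\big\langle\ln\|T_n(\theta+iy)\|\big\rangle,\qquad \gamma=\gamma_0,\qquad g(E)=\frac{E^2-J^2}{2Jt}.
$$

The mobility edge of Ref. [11] is $|g|=1$. We put $\Omega=\{E:0<|g(E)|<1\}$.

**Density of states.** Let $N_\lambda(E)$ be the integrated density of states per site, and let $N_\lambda[S]$ be the weight of a set $S$. The support $\Sigma_\lambda$ of this measure is the spectrum for almost every $\theta$. All coefficients have integrable logarithms, so the Thouless formula and the Ishii-Pastur theorem apply [13].

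Cutting a $J$-bond changes an eigenvalue counting function by at most one. Hence the count $n_\ell(E)$ for an open chain of $\ell$ cells satisfies

$$
\Big|N_\lambda(E)-\frac{\langle n_\ell(E)\rangle}{2\ell}\Big|\le\frac1{2\ell}. \tag{4}
$$

Open chains have simple eigenvalues, so Eq. (4) shows that $N_\lambda(E)$ is jointly continuous in $E$ and $\lambda$.

For $\lambda\neq t$, we call $E\in\Sigma_\lambda$ *localized* if $\gamma(E)>0$ and *critical* if $\gamma(E)=0$. This is the analytical criterion of Ref. [11]. The set of critical energies is denoted by $Z_\lambda$.

**Fixed filling.** A filling $\nu\in(0,1)$ is *regular* if it is not the value of $N_\lambda$ in a gap for any $\lambda$. Then $N_\lambda(E)=\nu$ has a unique solution $E_\nu(\lambda)$. It lies in $\Sigma_\lambda$ and is continuous in $\lambda$ and in regular $\nu$.

All but countably many fillings are regular. Indeed, for $\lambda\ne t$ the Hellmann-Feynman formula on an open chain gives

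$$
|\partial_\lambda E|\le\|M^{-1}(E-H_J)\psi\|\le\frac{|E|+J}{|\lambda-t|}.
$$

A gap therefore persists, with the same filling, under small changes of $\lambda$. Every gap filling thus occurs at a rational $\lambda$ or at $\lambda=t$.

## III. Critical states at arbitrary coupling

**Theorem 1.** *Let $\alpha$ be irrational and $\lambda\ne t$.*

*(a) For $E\in\Sigma_\lambda\setminus\{\pm J\}$ and $y\ge0$,*

$$
\gamma_y(E)=\max\{\gamma(E),\,y+\ln|g(E)|\}. \tag{5}
$$

*In particular $Z_\lambda\subset\overline\Omega$, and $\gamma=\gamma_y$ on $\Sigma_\lambda\cap\Omega$ whenever $0<y\le-\ln|g|$.*

*(b) The set $Z_\lambda$ has zero Lebesgue measure. For almost every $\theta$, $H$ has no AC spectrum and no eigenvalue in $Z_\lambda$. Its spectral measures on $Z_\lambda$ are therefore purely SC.*

Part (b) is proved in Appendix A. For part (a) we use two results on analytic one-frequency cocycles.

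- For an $SL(2,\mathbb C)$ cocycle, the exponent is convex and piecewise linear in $y$, with integer slopes. Where it is positive and locally affine, the cocycle is uniformly hyperbolic [12].
- For a possibly singular $2\times2$ cocycle, the top exponent is continuous in the cocycle. If it exceeds the second exponent and is affine near $y=0$, there is a continuous dominated splitting [14].

*Proof of (a).* The matrix $A=2\cos z\,T$ is entire. Since $\langle\ln|2\cos(\theta+iy)|\rangle=|y|$, its exponent is $\gamma_y+|y|$, which is even and convex in $y$. The leading term of Eq. (2) at large $y$ has rank one and trace $2g\cos z$. Thus $\gamma_y=y+\ln|g|$ for large $y$, and the only possible slopes of $\gamma_y$ for $y>0$ are $-1$, $0$ and $1$.

It remains to exclude the slope $-1$, which can occur for singular cocycles [15]. If it occurs, the exponent of $A$ is constant near $y=0$, and $\gamma=\gamma_y+y>0$ for small $y>0$. The second exponent of $A$ is $-\gamma$, so $A$ has a dominated splitting on the real axis.

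Let $\mu$ be the multiplier of $A$ on the dominant line. It does not vanish, and $\langle\ln|\mu|\rangle=\gamma$. Since $\det T=1$, both $T_n$ on the other line and $T_n^{-1}$ on the dominant line are bounded by

$$
C\prod_j\big|2\cos\theta_j/\mu(\theta_j)\big|\le C'e^{-\gamma n/2}.
$$

The last bound is uniform in $\theta$ by unique ergodicity. This exponential dichotomy gives an $\ell^2$ solution of Eq. (3) for every $f\in\ell^2$. Hence $H-E$ is onto, and $E\notin\Sigma_\lambda$. ∎

Equation (5) leaves the height of the flat part of $\gamma_y$ undetermined. At $\lambda=0$ an extra symmetry fixes it, namely $T(z+\pi)=-T(z)$. On a flat part of positive height, the unstable line would be $\pi$-periodic and its multiplier $\pi$-antiperiodic. The multiplier would then have odd winding number, contradicting zero slope.

So $\gamma=\max\{0,\ln|g|\}$ on $\Sigma_0$, as found in Ref. [11]. We show next that this formula fails near the balanced line.

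## IV. Emergence of localized windows

At $\lambda=t$, set $p_j=E\psi_{a,j}-J\psi_{b,j-1}$. The eigenvalue equation gives

$$
p_j=E\psi_{b,j}-J\psi_{a,j+1}=t(\psi_{a,j}+\psi_{b,j})/\cos\theta_j .
$$

For $E\ne\pm J$, the map $X_j\mapsto(p_j,p_{j-1})^T$ is constant and invertible. Eliminating $\psi$ yields

$$
p_{j+1}+p_{j-1}-2g(E)\cos\theta_j\,p_j=-\frac{2E}{J}\,p_j . \tag{6}
$$

For $E\in\Omega$ this is the AA equation in its extended regime. Similar reductions for matched dimers appear in Refs. [5,8].

Let $\rho(E)$ be the rotation number of $T$ at $\lambda=t$, in radians per cell. By Sturm oscillation, $\rho$ is monotone and $dN_t=|d\rho|/2\pi$. We use two facts about the AA cocycle with Diophantine $\alpha$ and $0<|g|<1$.

- Every gap allowed by the labelling $2\rho\in\omega\mathbb Z+2\pi\mathbb Z$ is open [16].
- The cocycle is analytically reducible to a constant if $\rho$ has such a value. It is also reducible if $\operatorname{dist}(2\rho-k\omega,2\pi\mathbb Z)$ is bounded below by an inverse power of $1+|k|$, up to a constant [16,17].

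Thus at such an energy $E_0\in\Omega\cap\Sigma_t$ there is a real analytic $SL(2,\mathbb R)$-valued $B$, with $B(z+2\pi)=\pm B(z)$, such that

$$
B(z+\omega)^{-1}T(z)B(z)=D_0\qquad(E=E_0,\ \lambda=t). \tag{7}
$$

We need two kinds of these *base energies*. At a *parabolic* one, $E_0$ is an edge of a labelled gap and $\operatorname{tr}D_0=\pm2$. At an *elliptic* one, $|\operatorname{tr}D_0|<2$ and, for some $q>0$,

$$
|\operatorname{tr}D_0\pm2\cos(k\omega/2)|\ge c\,k^{-q}\qquad(k\ge1). \tag{8}
$$

Almost every energy in $\Omega$ with respect to $dN_t$ is elliptic, and its solutions are Bloch waves.

Let $\mathcal F$ be the union, over the components $I$ of $\Omega$, of the interiors of the intervals $\{N_t(E):E\in I\}$. This is the range of extended fillings.

The set $\mathcal F$ is never empty. For $|E|<J$, the energy in Eq. (6) lies strictly between the extremes of the AA spectrum. As $E\to\pm J$, the equation tends to a free band edge, so $\rho$ is not constant near $\pm J$.

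For $t\ge3J/2$ we can be explicit. The interval $(-J,J)$ lies in $\Omega$, and $\rho$ changes by $\pi$ across it. On the rest of $\Omega$ we have $2|E|/J>2+2|g|$, so there is no spectrum. The symmetry $E\to-E$ then gives $\mathcal F=(1/4,3/4)$. This covers the value $t=5J$ and the fillings studied in Ref. [11].

Finally, the fillings of labelled gaps of $\Sigma_t$ are dense in $\mathcal F$. When $\rho(E)$ passes through a labelled value, the curve $(g(E),-2E/J)$ moves from one side of an open AA gap to the other. The gap edges are continuous in $g$, so the curve spends an interval of energies inside the gap.

**Proposition 1.** *Let $G$ be a gap of $\Sigma_t$ with $\overline G\subset\Omega$, and let $G'\subset G$ be a closed interval of positive length. Fix $y>0$ with $y<-\ln|g|$ on $G'$. For $\lambda$ close to $t$ we have $\gamma_y>0$ on $G'$. If also $\lambda\ne t$, then $N_\lambda[G']>0$ and all of $\Sigma_\lambda\cap G'$ is localized.*

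*Proof.* At $\lambda=t$, the exponent $\gamma$ is harmonic and nonnegative off the spectrum, so it is positive on $G'$. There $T$ is entire, and convexity gives $\gamma_y\ge\gamma$. Continuity on the line $\operatorname{Im}z=y$ keeps $\gamma_y$ positive for nearby $\lambda$. By Theorem 1(a), any spectrum in $G'$ is then localized.

To produce spectrum we use a rank-one perturbation at the pole (compare Ref. [18]). Let $e_\pm$ be the bonding and antibonding orbitals of cell $0$. Let $H^\circ$ be the operator at $\lambda=t$, $\theta=\pi/2$, with $e_+$ deleted and zero potential on $e_-$. No other cell is singular at this phase.

For some real $v$, the operator $H^\circ_v=H^\circ+v|e_-\rangle\langle e_-|$ has spectrum in the interior of $G'$. If $v=0$ fails, take $v=-1/\langle e_-|(H^\circ-E)^{-1}|e_-\rangle$ at an interior point where this strictly increasing matrix element is nonzero.

Write $G'=[E_1-d,E_1+d]$. There is a finitely supported unit vector $\psi$ with $\|(H_v^\circ-E_1)\psi\|<d$. The inequality is strict, so we may assume $v\ne0$.

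Now choose $\theta$ near $\pi/2$ with $\cos\theta=(\lambda-t)/v$, which makes the potential on $e_-$ equal to $v$. Put

$$
\psi'=\psi-\frac{\cos\theta}{\lambda+t}\,\langle e_+|H_J\psi\rangle\,e_+ .
$$

As $\lambda\to t$, we have $\psi'\to\psi$ and $(H-E_1)\psi'\to(H_v^\circ-E_1)\psi$. So $\|(H-E_1)\psi'\|<d\|\psi'\|$ for $\lambda\neq t$ close to $t$. This inequality persists on an open set of phases. Hence $\Sigma_\lambda$ meets the interior of $G'$. ∎

## V. Mechanism of the critical phase

Proposition 1 shows that an unbounded term together with $|g|<1$ does not force criticality. Nevertheless, most states in $\Omega$ are critical.

**Theorem 2.** *Let $\alpha$ be Diophantine and $J,t>0$. As $\lambda\to t$ with $\lambda\ne t$,*

$$
N_\lambda[\Omega\setminus Z_\lambda]\to0,\qquad N_\lambda[Z_\lambda]\to N_t[\Omega]>0 .
$$

*For $t\ge3J/2$, the critical fraction of all states tends to exactly $1/2$.*

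**Corollary.** *For every $n$ and all $\lambda\neq t$ sufficiently close to $t$, the region $\Omega$ contains $n$ intervals of localized spectrum, each of positive weight. Any two of them are separated by a positive weight of critical states.*

The corollary follows by applying Proposition 1 to $n$ gaps in one component of $\Omega$, and Theorem 2 between them.

### A. Mirror symmetry

The detuning is an unbounded perturbation on the real axis, but it is small on a line $\operatorname{Im}z=y_0>0$. By Eq. (5) it suffices to work on that line.

Fix a base energy $E_0$. Choose $y_0>0$ so that $B$ is analytic for $|\operatorname{Im}z|\le2y_0$ and $2y_0<-\ln|g(E_0)|$. Let

$$
Q_r=\{(E,\lambda):|E-E_0|\le r,\ |\lambda-t|\le r\}.
$$

Fix $s\in(0,1)$ and set

$$
\varepsilon_0=Cr,\qquad\varepsilon_{n+1}=\varepsilon_n^{3/2},\qquad\delta_n=\varepsilon_n^{1/6},\qquad K_n=(\ln\delta_n^{-1})^{1/s}.
$$

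**Lemma 1.** *For small $r$, an iteration starting from $B_0=B$ gives, at each point of $Q_r$,*

$$
B_n(z+\omega)^{-1}T(z)B_n(z)=D_n+F_n(z)\qquad(\operatorname{Im}z=y_0),
$$

*with $D_n$ constant. Put $\Delta_n=\operatorname{tr}D_n$. The iteration proceeds from $n$ to $n+1$ whenever*

$$
|\Delta_n\pm2\cos(k\omega/2)|>\delta_n\qquad\text{for both signs and }1\le k\le K_n, \tag{9}
$$

*and stops otherwise. The following hold, with constants independent of $n$ and $r$.*

1. *We have $\|F_n\|\le\varepsilon_n$, $\|D_{n+1}-D_n\|\le\varepsilon_n$ and $\det D_n=1+O(\varepsilon_n)$. Also $\sup_n\|B_n-B\|\to0$ as $r\to0$. The data are continuous on the relatively open subset of $Q_r$ where they are defined.*
2. *At $\lambda=t$, the data extend to the real axis with the same bounds and are real there.*
3. *If $E_0$ is elliptic, then $|\Delta_n(E,\lambda)-\Delta_n(E',\lambda)|\ge c|E-E'|$ for $n\ge1$, wherever both terms are defined.*

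This is a Dinaburg-Sinai scheme [19], and it is proved in Appendix B.

The cocycle is complex on this line, so $\Delta_n$ could acquire an imaginary part and make the exponent positive. As in reversible KAM theory [20], a symmetry prevents this. For real $E$, Eq. (2) gives

$$
\sigma_xT(z)\sigma_x=T(z)^{-1},\qquad\overline{T(-\bar z)}=T(z). \tag{10}
$$

These identities express reflection of the chain combined with complex conjugation. The map $z\mapsto-\bar z$ preserves our line.

Define $P_n(z)=B_n(z)^{-1}\sigma_x\overline{B_n(\omega-\bar z)}$. Equation (10) implies

$$
[D_n+F_n(z)]\,P_n(z)=P_n(z+\omega)\,\big[\,\overline{D_n+F_n(-\bar z)}\,\big]^{-1}. \tag{11}
$$

At $(E_0,t)$ this reads $D_0P_0(z)D_0=P_0(z+\omega)$. For both kinds of base energy, no product of two eigenvalues of $D_0$ equals $e^{ik\omega}$ with $k\ne0$. Hence $P_0$ is a constant invertible matrix.

Since $P_n$ is close to $P_0$, its average has a bounded inverse. Averaging Eq. (11) gives $D_n\langle P_n\rangle=\langle P_n\rangle\overline D_n^{-1}+O(\varepsilon_n)$. Taking traces and using $\det D_n=1+O(\varepsilon_n)$, we obtain

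$$
\operatorname{Im}\Delta_n=O(\varepsilon_n). \tag{12}
$$

Near an elliptic base energy, $D_n$ is therefore boundedly diagonalizable, with eigenvalues of modulus $1+O(\varepsilon_n)$. Wherever $D_n$ is defined,

$$
\|T_j(\theta+iy_0)\|\le Ce^{Cj\varepsilon_n}\qquad(j\ge0). \tag{13}
$$

### B. Weight of the resonances

The iteration stops only on a set of small Lebesgue measure. That is not enough here, because $Z_\lambda$ itself has measure zero. We need to bound the *weight* of the stopping set, using the following lemma from Appendix C.

**Lemma 2.** *Uniformly for $(E,\lambda)$ in a compact set, there are $\beta<1$ and $C$ with the following properties.*

*(a) Let $S_\ell(\theta)$ be the largest norm of a product of consecutive transfer matrices within $\ell$ cells. Then*

$$
N_\lambda[E-\delta,E+\delta]\le2/\ell+\operatorname{Prob}_\theta\{C\ell\delta S_\ell\ge1\}.
$$

*(b) If $\ell$ is large, $\gamma(E)\le\ell^{\beta-1}$ and $\delta\le e^{-4\ell^\beta}$, then $N_\lambda[E-\delta,E+\delta]\le C/\ell$.*

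*Proof of Theorem 2.* Take an elliptic base energy $E_0$, choose $s\in(\beta,1)$, and let $I_r=[E_0-r,E_0+r]$. If the iteration never stops at $E\in\Sigma_\lambda\cap I_r$, then Eqs. (13) and (5) give $\gamma(E)=0$.

By Eq. (8) and $|\Delta_n-\Delta_0|\le Cr$, a stop at step $n$ requires $K_n\ge cr^{-1/q}$. In particular $n\geq1$. By Lemma 1(3), the energies that stop at step $n$ form at most $2K_n$ sets $R$, each of diameter at most $C\delta_n$. We bound their weights in two ways.

*A bound uniform in $\lambda$.* If $R$ contains a spectral energy, that energy has $\gamma\le C\varepsilon_n$. Lemma 2(b), with $\ell^\beta\approx K_n^s/5$, gives

$$
N_\lambda[R]\le CK_n^{-s/\beta}.
$$

Step $n$ thus contributes at most $CK_n^{1-s/\beta}$. This is summable, since $s>\beta$ and $K_n$ grows geometrically.

*A sharper bound as $\lambda\to t$.* Fix $n$, and let points of $R$ converge to $E_*$ along a sequence $\lambda\to t$. By Eq. (13), at $(E_*,t)$ we have $\|T_j\|\le C$ on $\operatorname{Im}z=y_0$ for all $j\le1/\varepsilon_n$.

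On the balanced line $T$ is entire and real on the real axis. Reflection and the maximum principle therefore give the same bound for real $\theta$. Lemma 2(a) with $\ell\approx c/\delta_n$, together with the continuity of $N$, yields

$$
\limsup_{\lambda\to t}N_\lambda[R]\le C\delta_n .
$$

The first bound allows us to sum the second over $n$:

$$
\limsup_{\lambda\to t}N_\lambda[I_r\setminus Z_\lambda]\le C\sum_{K_n\ge cr^{-1/q}}K_ne^{-K_n^s}=o(r). \tag{14}
$$

Let $m$ be any weak limit point, as $\lambda\to t$, of $dN_\lambda$ restricted to the complement of $Z_\lambda$. Then $m\le dN_t$. For $dN_t$-almost every $E_0\in\Omega$, Eq. (14) gives $m((E_0-r,E_0+r))=o(r)$. On the other hand $\liminf_{r\to0}N_t[I_r]/r>0$ at $dN_t$-almost every point, as holds for any finite measure.

Differentiation of measures now gives $m(\Omega)=0$. Since $m$ has no atoms, also $m(\overline\Omega)=0$. Together with $Z_\lambda\subset\overline\Omega$, this proves both limits. ∎

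## VI. Emergence of infinite re-entrance

We now follow the state $E_\nu(\lambda)$ at fixed filling, which is the protocol of Refs. [8,11].

**Theorem 3.** *Let $\alpha$ be Diophantine and $J,t>0$.*

*(a) For every $n$, each open interval in $\mathcal F$ contains an open subinterval $\mathcal I$ for which there are couplings $\lambda_1>\dots>\lambda_{n+1}>t$ with the following property. For every regular $\nu\in\mathcal I$, the energy $E_\nu(\lambda)$ is localized for $\lambda$ near each $\lambda_i$, and critical for uncountably many $\lambda$ in each interval $(\lambda_{i+1},\lambda_i)$.*

*(b) For every $\nu$ in a dense $G_\delta$ subset of $\mathcal F$, the same alternation holds along an infinite sequence $\lambda_i\downarrow t$.*

*Both statements also hold on the side $\lambda<t$.*

The idea is that $E_\nu(\lambda)$ starts among the extended states and moves into a localized window. On the way, its renormalized trace must pass through uncountably many nonresonant values.

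*Proof.* Localization is an open condition in $\lambda$, because $\gamma$ and $E_\nu$ are continuous. We first prove a single return.

> **Claim.** Given an open interval $\mathcal I\subset\mathcal F$ and $\eta>0$, there are an open interval $\mathcal I'\subset\mathcal I$ and couplings $t<\lambda''<\lambda'<t+\eta$ such that every regular $\nu\in\mathcal I'$ is localized at $\lambda'$ and critical at uncountably many $\lambda\in(\lambda'',\lambda')$.

*Step 1: choice of a window.* Take a labelled gap $G=(E^-,E^+)$ of $\Sigma_t$ with $\overline G\subset\Omega$ and filling $\nu_G\in\mathcal I$. Choose $y_0<-\ln|g|$ on $\overline G$, and $r<|G|/2$, so that Lemma 1 applies at both edges. Put $G'=[E^-+r,E^+-r]$.

By continuity of $N$, there are a neighborhood $\mathcal I_0\subset\mathcal I$ of $\nu_G$ and a coupling $\lambda'\in(t,t+\min\{r,\eta\})$ such that the following hold for all $\lambda\in[t,\lambda']$:

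- the conclusions of Proposition 1 hold on $G'$, with $y=y_0$;
- $N_\lambda(E^--r)<\nu<N_\lambda(E^++r)$ for all $\nu\in\mathcal I_0$;
- $N_\lambda(E)\in\mathcal I_0$ for all $E\in G'$.

At $\lambda'$, the energies in $G'$ occupy an interval of fillings of positive length. Pick a regular $\nu_0$ in its interior. Then $\nu_0\ne\nu_G$.

We treat $\nu_0<\nu_G$, so that $E_{\nu_0}(t)\in(E^--r,E^-)$, and work in the square $Q_r$ around $(E^-,t)$. The other case uses $E^+$ in the same way. Replacing $T$ by $-T$ if necessary, assume $\operatorname{tr}D_0=2$.

*Step 2: admissible traces.* Call $x\in(0,2)$ *admissible* if

$$
|x\pm2\cos(k\omega/2)|>2\delta_n\qquad\text{for all }n\text{ and }1\le k\le K_n .
$$

For $k\le K_n$, the Diophantine condition gives $2-2|\cos(k\omega/2)|\ge cK_n^{-2\tau}\gg\delta_n$. So only steps with $K_n\ge cu^{-1/(2\tau)}$ exclude points of $(2-u,2)$. They exclude a total length at most $C\sum K_n\delta_n=o(u)$. Every interval $(2-u,2)$ therefore contains uncountably many admissible values.

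For admissible $x$, define

$$
O_\pm(x)=\{(E,\lambda)\in Q_r:\ \pm(\operatorname{Re}\Delta_n-x)>\delta_n/2\ \text{ for some }n\text{ reached by the iteration}\}.
$$

These sets are relatively open. They are disjoint, since $|\Delta_m-\Delta_n|\le C\varepsilon_n\ll\delta_n$ for $m>n$.

Call a point of $Q_r$ *$x$-neutral* if it lies in neither set. At such a point Eq. (12) gives $|\Delta_n-x|<\delta_n$, so condition (9) holds at every step. Hence $D_n$ converges to an elliptic matrix of trace $x$, and $\gamma_{y_0}=0$. The iteration does not depend on $x$, so different values of $x$ have different neutral points.

*Step 3: the two sides.* At $\lambda=t$, the cocycle $D_n+F_n$ is real by Lemma 1(2). Its rotation number is $\pm2\pi(N_t(E)-\nu_G)$, because this number vanishes at $E^-$ and conjugations near the identity preserve it.

The action of $D_n+F_n$ on directions lies between those of $D_n$ followed by rotations through $\pm C\varepsilon_n$. Monotonicity and continuity of the rotation number then give

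$$
2\cos\big[2\pi(N_t(E)-\nu_G)\big]=\min\{2,\ \Delta_n+O(\varepsilon_n)\}. \tag{15}
$$

Thus $(E,t)$ lies in $O_+(x)$, lies in $O_-(x)$, or is $x$-neutral, according as the left side of Eq. (15) is above, below, or equal to $x$.

In particular $(E^-+r,t)\in O_+(x)$. On the segment $\{E^-+r\}\times[t,\lambda']$ we have $\gamma_{y_0}>0$, so it contains no neutral point. By connectedness, the whole segment lies in $O_+(x)$ for every admissible $x$.

Next fix an admissible $x_0>2\cos[2\pi(\nu_0-\nu_G)]$. Then $(E_{\nu_0}(t),t)\in O_-(x_0)$. By openness, there are an open interval $\mathcal I'\ni\nu_0$ and $\lambda''\in(t,\lambda')$ such that $(E_\nu(\lambda),\lambda)\in O_-(x_0)$ for all regular $\nu\in\mathcal I'$ and $\lambda\in[t,\lambda'']$. Shrink $\mathcal I'$ so that $E_\nu(\lambda')\in G'$. This energy is localized.

*Step 4: the crossing.* For regular $\nu\in\mathcal I'$, follow the curve $(E_\nu(\lambda),\lambda)$ from $\lambda''$ until it first meets $E=E^-+r$. This happens no later than $\lambda'$, and Step 1 keeps the curve in $Q_r$ until then.

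For each admissible $x>x_0$, this arc starts in $O_-(x_0)\subset O_-(x)$ and ends in $O_+(x)$. It therefore contains an $x$-neutral point in its interior. That point lies in the spectrum and has $\gamma_{y_0}=0$, so it is critical by Eq. (5). There are uncountably many such $x$, which proves the Claim.

*Step 5: repetition.* For (a), apply the Claim $n+1$ times to nested intervals. Each time, take $\eta$ smaller than the previous $\lambda''-t$.

For (b), let $\mathcal O_m$ be the union of all intervals $\mathcal I'$ obtained with $\eta=1/m$. It is open and dense in $\mathcal F$. By Baire's theorem, the regular fillings in $\bigcap_m\mathcal O_m$ form a dense $G_\delta$ set. Each of them has intervals $(\lambda'',\lambda')$ arbitrarily close to $t$, from which we select a disjoint decreasing sequence.

No step used the sign of $\lambda-t$. ∎

## VII. Conclusion

The balanced line of the generalized SSH model is an accumulation point of transitions. A small detuning turns almost all extended states into critical states with SC spectrum, and mirror symmetry keeps their Lyapunov exponent exactly zero. The same detuning places localized states in the former gaps. As a result, intervals of fillings return any prescribed number of times, and topologically generic fillings return infinitely often. To our knowledge, this is the first proof of infinitely many critical-localized re-entrances in a quasiperiodic chain.

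The results have three limitations.

- "Localized" means $\gamma>0$. We have not proved pure point spectrum in the windows, nor computed fractal dimensions of the critical states.
- The generic set in Theorem 3(b) may have zero Lebesgue measure. The critical couplings in Theorem 3 may depend on the filling, and we show only that they are uncountable. Positive critical weight at a fixed coupling comes from Theorem 2.
- The required closeness to $\lambda=t$ is not quantified, so we do not locate the particular transitions plotted in Ref. [11].

## Appendix A: Singular continuity of the critical spectrum

Throughout this appendix $\lambda\neq t$, so $M$ is invertible.

### 1. Zero measure and absence of AC spectrum

We adapt Kotani's argument [21] to the unbounded coefficients. For $\delta>0$, let $\psi$ be the solution at energy $E+i\delta$ that is square summable at $+\infty$. Put

$$
U_j=\sum_{i\ge j}|X_i|^2,\qquad w=\frac{|\operatorname{Im}(\psi_{a,0}\overline{\psi_{b,-1}})|}{|X_0|^2}.
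$$

Green's identity gives $\delta U_0\le(Jw+\delta)|X_0|^2$. Also $U_n\ge|X_0|^2\|T_n\|^{-2}$. The ergodic theorem therefore yields

$$
2\gamma(E+i\delta)\ge\Big\langle\ln\frac{U_0}{U_1}\Big\rangle\ge\Big\langle\frac{|X_0|^2}{U_0}\Big\rangle\ge\Big\langle\frac{\delta}{Jw+\delta}\Big\rangle .
$$

Suppose that $\{\gamma=0\}$ has positive measure. By the Thouless formula, $\gamma(E+i\delta)/\delta$ stays bounded as $\delta\to0$ for almost every $E$ in this set. Taking boundary values of the Weyl function and using Fatou's lemma, we obtain at such an energy an invariant complex line with $\langle1/w\rangle<\infty$.

Span this line by a vector $X(\theta)$ with $|\det(X,\overline X)|=2$. Then $|X|^2=1/w$, and $T$ preserves the normalization. Hence

$$
\|T(\theta)\|\le C|X(\theta)|\,|X(\theta+\omega)|,
$$

and the right side is integrable. This contradicts the pole in Eq. (2). So $\{\gamma=0\}$ has measure zero, and the Ishii-Pastur theorem excludes AC spectrum.

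### 2. Absence of eigenvalues

We use Aubry duality, as in Refs. [6,7], together with a two-dimensional dual center in the spirit of Ref. [22]. The aim is to show that an eigenvalue in $\Omega$ must move with the phase.

Let $H\psi=E\psi$ with $\|\psi\|=1$, $E\in\Omega$ and $2\theta\notin\omega\mathbb Z+2\pi\mathbb Z$. Put $\phi=(E-H_J)\psi$. Since $H_J^2=J^2$,

$$
\cos\theta_j\,M^{-1}\phi_j=\psi_j=\frac{[(E+H_J)\phi]_j}{E^2-J^2}. \tag{A1}
$$

Let $\hat\phi(p)=\sum_j\phi_je^{ijp}$ and $\Psi(p)=(\hat\phi(p),\,e^{-i\theta}\hat\phi(p-\omega))^T$. Equation (A1) becomes $\hat T(p)\Psi(p)=e^{i\theta}\Psi(p+\omega)$, where

$$
\hat T=\begin{pmatrix}W&-1\\1&0\end{pmatrix},\qquad 
W(p)=\frac{2M}{E^2-J^2}\begin{pmatrix}E&Je^{ip}\\Je^{-ip}&E\end{pmatrix}.
$$

The reflected sequence $\sigma_x\phi_{-j}$ gives a second $L^2$ solution $\Psi'$, with multiplier $e^{-i\theta}$. By ergodicity, both solutions are nonzero almost everywhere.

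The matrix $M^{-1}W$ is Hermitian, so $\hat T$ preserves the nondegenerate form

$$
\mathcal J(\Psi,\Psi')=\Psi_1^\dagger M^{-1}\Psi_2'-\Psi_2^\dagger M^{-1}\Psi_1' .
$$

Its four Lyapunov exponents are therefore symmetric about zero. The matrix $e^{ip}\hat T$ is a polynomial in $e^{ip}$ whose constant term has spectral radius $1/|g|$. By Herman's subharmonicity bound [23], the top exponent is at least $-\ln|g|>0$.

Thus the zero-exponent Oseledets space $V_0(p)$ has dimension at most two. It is $\mathcal J$-orthogonal to the other Oseledets spaces, so $\mathcal J$ is nondegenerate on it. Both $\Psi$ and $\Psi'$ lie in $V_0$, because $L^2$ functions grow at most linearly along almost every orbit, in both directions.

Our condition on $\theta$ says that $e^{\pm2i\theta}$ is not an eigenvalue of the rotation by $\omega$. It follows that $\Psi$ and $\Psi'$ are linearly independent almost everywhere and that $\mathcal J(\Psi,\Psi')=0$. Nondegeneracy then forces $\mathcal J(\Psi,\Psi)\ne0$. This function is invariant, hence constant, and integrating over $p$ gives

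$$
\sum_j\sin\theta_j\;\phi_j^\dagger M^{-1}\phi_j\ne0 . \tag{A2}
$$

Now compare two such eigen-triples $(\theta,E,\psi)$ and $(\tilde\theta,\tilde E,\tilde\psi)$. Evaluating $\langle\phi|\tilde\psi\rangle-\langle\psi|\tilde\phi\rangle$ in two ways gives

$$
(E-\tilde E)\langle\psi|\tilde\psi\rangle=\sum_j(\cos\tilde\theta_j-\cos\theta_j)\,\phi_j^\dagger M^{-1}\tilde\phi_j .
$$

By Eq. (A2), each triple has a neighborhood in $\mathbb R^2\times\ell^2$ in which any two triples satisfy $|\theta-\tilde\theta|\le C|E-\tilde E|$. By separability, countably many such neighborhoods cover all triples.

Apart from the countably many excluded phases, the phases with an eigenvalue in $Z_\lambda\cap\Omega$ thus lie in countably many Lipschitz images of null sets. They form a null set. The finitely many points of $\overline\Omega\setminus\Omega$ are almost surely not eigenvalues, since $N_\lambda$ is continuous. This proves Theorem 1(b). ∎

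## Appendix B: The iteration

We prove Lemma 1. Start on the strip $|\operatorname{Im}z-y_0|\le y_0/2$, which avoids the poles. By Eq. (7), $\|F_0\|\le\varepsilon_0=Cr$ there, even for complex $E$ with $|E-E_0|\le2r$.

**One step.** Averaging the logarithm of

$$
\det(D_n+F_n(z))=\det B_n(z)/\det B_n(z+\omega)
$$

shows that $\det D_n=1+O(\varepsilon_n)$. The linear map $Y\mapsto e^{ik\omega}YD_n-D_nY$ has a determinant of modulus

$$
|\det D_n|\;|e^{ik\omega}-1|^2\;\big|4\cos^2(k\omega/2)\det D_n-\Delta_n^2\big| .
$$

Under condition (9), even with $\delta_n/2$ in place of $\delta_n$, its inverse has norm at most $CK_n^{2\tau}\delta_n^{-2}$ for $0<|k|\le K_n$.

Let $F_n^>$ be the Fourier tail with $|k|>K_n$. We can therefore solve

$$
Y(z+\omega)D_n-D_nY(z)=F_n-\langle F_n\rangle-F_n^>,\qquad\langle Y\rangle=0,
$$

with $\|Y\|\le K_n^C\delta_n^4$. Set $B_{n+1}=B_n(1+Y)$ and $D_{n+1}=D_n+\langle F_n\rangle$. Then

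$$
F_{n+1}=[1+Y(z+\omega)]^{-1}\big[F_n^>+F_nY-Y(z+\omega)\langle F_n\rangle\big].
$$

Narrow the strip by $K_n^{-(1-s)/2}$. The tail is then at most $CK_n\varepsilon_n\exp(-K_n^{(1+s)/2})$, which is less than $\varepsilon_n^2$. Hence

$$
\|F_{n+1}\|\le K_n^C\delta_n^{10}\le\delta_n^9=\varepsilon_{n+1}.
$$

For small $r$ the total narrowing is below $y_0/4$, and the sum of the norms $\|Y\|$ tends to zero with $r$. This proves item 1.

At $\lambda=t$, the same formulas apply on the strip $|\operatorname{Im}z|\le3y_0/2$, and they preserve reality on the real axis. This proves item 2.

**Dependence on energy.** Fix $\lambda$, and let $\Pi_n$ be the set of real energies that reach step $n$. Put $r_n=\min\{r,\delta_n\}$. We show by induction that $D_n$ and $F_n$ extend holomorphically, with the same bounds, to the $r_n$-neighborhood of $\Pi_n$.

By the Schwarz lemma, the increment $\Delta_{m+1}-\Delta_m=\operatorname{tr}\langle F_m\rangle$ changes by at most

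$$
C\varepsilon_m|E-E'|/r_m \tag{B1}
$$

between $E\in\Pi_m$ and any $E'$ in its domain. The sum of the ratios $\varepsilon_m/r_m$ is bounded. So $\Delta_n$ moves by at most $Cr_{n+1}<\delta_n/2$ within distance $r_{n+1}$ of $\Pi_{n+1}$. The step can be performed there, which closes the induction.

The terms with $m\ge1$ in (B1) sum to $O(r^{1/2})|E-E'|$. Item 3 thus follows once we know that $\partial_E\Delta_1\ne0$ at $(E_0,t)$.

To check this, let $D_0v=e^{i\rho_0}v$ and $f=Bv$, and move the average to the real axis. Since $T^{-1}\partial_ET$ is traceless,

$$
\partial_E\Delta_1=2i\sin\rho_0\,\frac{\langle\det(\partial_ET\,f,\;T\bar f)\rangle}{\det(v,\bar v)} .
$$

For the solution with $X_0=f$, the Wronskian identity gives

$$
J\det(\partial_ET\,f,\;T\bar f)=|\psi_{a,0}|^2+|\psi_{b,0}|^2>0 .
$$

In the elliptic case $\sin\rho_0\ne0$, so the derivative is nonzero. ∎

## Appendix C: Weight of narrow energy windows

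**Proof of Lemma 2(a).** Suppose that the open chain on cells $1,\dots,\ell$ has two eigenvalues in $[E-\delta,E+\delta]$. Their eigenvectors have a normalized combination $\psi$ with $\psi_{a,1}=0$. Then $X_1=0$, and Eq. (3) holds with $\|f\|\le\delta$.

Variation of constants gives $1=\|\psi\|\le C\ell\delta S_\ell$. Outside the event in the statement, the interval therefore contains at most one eigenvalue. Equation (4) completes the proof. ∎

**Proof of Lemma 2(b).** Put $\gamma^{(n)}=\langle\ln\|T_n\|\rangle/n$. This decreases to $\gamma$ along powers of two. The functions $n^{-1}\ln\|T_n\|$ are uniformly bounded in $L^2$, because $\ln\|T\|\in L^2$. We use two known estimates.

The first is the large deviation theorem for analytic cocycles whose determinant is not identically zero [24, Theorem 1.2]. It is locally uniform in the cocycle and does not require a positive exponent. Applying it to $2\cos\theta\,T$ and to $2\cos\theta$ gives $a,b>0$ such that, for large $n$,

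$$
\operatorname{Prob}_\theta\big\{|n^{-1}\ln\|T_n\|-\gamma^{(n)}|>n^{-a}\big\}\le e^{-n^b}. \tag{C1}
$$

The second is the avalanche principle [25]. Let $A_1,\dots,A_k\in SL(2,\mathbb R)$ satisfy $\|A_j\|\ge\mu>k$ and

$$
\ln\|A_{j+1}\|+\ln\|A_j\|-\ln\|A_{j+1}A_j\|<\tfrac12\ln\mu .
$$

Then

$$
\ln\|A_k\cdots A_1\|=\sum_{j=1}^{k-1}\ln\|A_{j+1}A_j\|-\sum_{j=2}^{k-1}\ln\|A_j\|+O(k/\mu). \tag{C2}
$$

Let $\kappa=\min\{a/3,1/20\}$. Following the method of Ref. [26], we first show that

$$
\gamma^{(n)}\le2\gamma+n^{-\kappa}\qquad\text{for large }n=2^p. \tag{C3}
$$

Assume $\gamma^{(n)}>n^{-\kappa}$. Some power of two $m\in[\sqrt n,n/2]$ satisfies $\gamma^{(m)}\le1.1\,\gamma^{(2m)}$. Otherwise we would have $C\ge1.1^{p/2-1}n^{-\kappa}$, which fails for large $n$. For this $m$, also $\gamma^{(2m)}\ge m^{-2\kappa}\gg m^{-a}$.

By Eq. (C1), up to $2m$ consecutive blocks of length $m$ satisfy the avalanche hypotheses with $\ln\mu=0.9\,m\gamma^{(m)}$, outside a set of probability $Cme^{-m^b}$. Averaging Eq. (C2), and using the $L^2$ bound on the exceptional set, we find

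$$
\gamma^{(m')}=2\gamma^{(2m)}-\gamma^{(m)}+O(1/m)\qquad\text{for }m'=m^2,\ 2m^2 .
$$

The same hypotheses then hold at scale $m^2$, with $\gamma^{(m^2)}-\gamma^{(2m^2)}=O(1/m)$. Iterating gives

$$
\gamma\ge0.9\,\gamma^{(2m)}-O(1/m)\ge\gamma^{(n)}/2,
$$

which proves Eq. (C3).

Now choose a power of two $n\in[\sqrt\ell,2\sqrt\ell)$. Outside a set of probability $C/\ell$, all $\ell$ cells have $|\cos\theta_j|\ge\ell^{-2}$, and every block of length $n$ avoids the event in Eq. (C1). Any product within these cells splits into such blocks and a remainder shorter than $n$. Hence

$$
\ln S_\ell\le2\ell\gamma+2\ell^{1-\kappa/2}+C\sqrt\ell\,\ln\ell .
$$

Take $\beta=1-\kappa/3$. If $\gamma\le\ell^{\beta-1}$, the right side is at most $3\ell^\beta$ for large $\ell$. For $\delta\le e^{-4\ell^\beta}$ we then have $C\ell\delta S_\ell<1$, and part (a) gives the result. ∎
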